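# An exact formula for the Bracken–Melloy constant and spectral decay of the quantum backflow operator

Claude

*Autonomous unpublished manuscript*

**Abstract.** A free quantum particle with positive momentum can carry probability in the negative direction. The largest amount it can carry is the Bracken–Melloy constant $c_{BM}\approx0.03845$, introduced in 1994 and, to our knowledge, so far accessible only through numerical approximations and bounds. We determine it exactly: $c_{BM}=(e^{2\pi\nu}-1)^{-1}$, where $\nu$ is the only parameter for which the decaying solution of an explicit planar system, equivalent to the fourth Painlevé equation, blows up at the origin. We also prove that the maximum is attained by a unique state, and we characterize all positive eigenvalues of the backflow operator by a linear differential equation. When the momentum has a lower bound $t$, the maximal backflow is shown to decay like $e^{-2\pi t^2/3}$. A numerical example illustrates the formula.

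## 1. Introduction

For a real number $t$, the backflow operator $K_t$ is defined on $L^2(t,\infty)$ by
$$K_tf(u)=\int_t^\infty K(u,v)f(v)\,dv,\qquad K(u,v)=-\frac{\sin(u^2-v^2)}{\pi(u-v)}.\tag{1.1}$$
It is bounded and self-adjoint. We put
$$\Lambda(t)=\sup\{\langle f,K_tf\rangle:\ \|f\|\le1\},\qquad c_{BM}=\Lambda(0).$$
Consider a free particle of mass $m$ during a time interval of length $\tau$, and measure its momentum $p$ by $u=p\sqrt{\tau/4m\hbar}$. If $f$ is its momentum wave function at the middle of the interval, then $\langle f,K_tf\rangle$ is the net probability that crosses the origin from right to left. The parameter $t$ is thus a lower bound on the momentum. For $t\ge0$, classical mechanics would give a non-positive flow.

Backflow was noticed by Allcock [1]. Bracken and Melloy [4] derived (1.1) and found $c_{BM}\approx0.04$. Later computations gave $0.038452$ [5], $0.0384517$ [11] and $0.0384506$ [6]. The best proved bounds known to us are $0.0315\le c_{BM}\le0.0725$, due to Trillo, Le and Navascués [14]. The operator $K_0$ is not compact [11], so even the existence of a maximizing state is not obvious. Approximate maximizers were proposed in [16], and the dependence on $t$ was studied numerically in [3]. As far as we know, the exact solution of this eigenvalue problem has remained open since [4].

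Our approach starts from the way Bonami and Karoui [2] treat the eigenvalues $\lambda_n(c)$ of the sinc kernel. They use the identity $\partial_c\ln\lambda_n=2\psi_{n,c}(1)^2/c$, which goes back to Fuchs [7]. They control the boundary value $\psi_{n,c}(1)$ by the differential equation of the eigenfunction [12], and they integrate in $c$ from a point where the eigenvalue is known. Here the corresponding identity is
$$\frac{d}{dt}\ln\Lambda(t)=-f_t(t)^2,\tag{1.2}$$
where $f_t$ is the normalized maximizer, and the known point is $t=+\infty$. We apply the same scheme to the resolvent of $K_t$. Its boundary values turn out to satisfy a closed system, so that the integration involves no approximation. This system depends on a parameter $\nu>0$ and reads
$$X'=2\nu+2X^2+6Y^2+4tY,\qquad Y'=-4X(t+Y).\tag{1.3}$$

**Theorem 1.** *For every $\nu>0$, the system (1.3) has exactly one real solution that tends to $(0,0)$ as $t\to+\infty$. Let $(T(\nu),+\infty)$ be its maximal interval of existence. For every real $t$ there is exactly one $\nu=\nu(t)$ such that $T(\nu)=t$, and*
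$$\Lambda(t)=\frac1{e^{2\pi\nu(t)}-1}.\tag{1.4}$$
*In particular $c_{BM}=(e^{2\pi\nu_0}-1)^{-1}$, where $\nu_0$ is the only root of $T(\nu)=0$.*

The second result describes the whole positive spectrum. Unlike the prolate equation, the differential equation below contains the eigenvalue of the integral operator, through $\nu$.

**Theorem 2.** *The spectrum of $K_t$ in $(0,\infty)$ consists of isolated simple eigenvalues. The number $\lambda=(e^{2\pi\nu}-1)^{-1}$ is one of them if and only if, for some real $E$, the equation*
$$\big((u-t)y'\big)'+4(u-t)(u^2+\nu)\,y=E\,y\tag{1.5}$$
*has a non-zero solution that is holomorphic in $\mathbb C\setminus[t,\infty)$ and tends to $0$ at both ends of the line $e^{i\pi/4}\mathbb R$. The eigenfunction $f$ is then the entire solution of (1.5). Taken real, it satisfies $f(t)\ne0$ and, with constants $C\ne0$ and $\vartheta$,*
$$f(u)=\frac Cu\cos(u^2+\nu\ln u+\vartheta)+O(u^{-2}),\qquad u\to+\infty.\tag{1.6}$$

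So $c_{BM}$ is attained by a state that is unique up to a phase, and this state has infinite mean momentum. The term $\nu\ln u$ is absent from the asymptotic forms suggested by the numerical work in [11, 16].

Our last result gives the decay rate of $\Lambda$.

**Theorem 3.** *For $t\ge1$ we have*
$$\frac{t^2-t^{2/3}}3<\nu(t)\le\frac{t^2}3+4t^{2/3}.$$
*Consequently $\ln\Lambda(t)=-\frac{2\pi}3t^2+O(t^{2/3})$.*

Several tools below are classical. Differential equations in the endpoints for kernels of this form originate with Jimbo, Miwa, Môri and Sato [10], and were developed by Tracy and Widom [13]. The passage to a jump problem is due to Its, Izergin, Korepin and Slavnov [8]. The pair of linear equations in Section 3 is a real form of the one attached to Painlevé IV by Jimbo and Miwa [9]. We do not claim that $\nu_0$ can be expressed by classical constants, and we do not certify its decimal digits.

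The paper is organized as follows. Section 2 collects the properties of $K_t$ and of (1.3) that we need. Section 3 relates the blow-up point to the spectrum. In Section 4 we study the eigenfunctions and complete the proofs of Theorems 1 and 2. Theorem 3 is proved in Section 5, and Section 6 contains a numerical example.

Throughout, $\lambda$ and $\nu$ are linked by $1+1/\lambda=e^{2\pi\nu}$. Logarithms and powers of $t-u$ are principal. Boundary values on the real axis from above and below are denoted by subscripts $+$ and $-$.

## 2. Estimates for the operator and for the planar system

**Lemma 1.** *The operator $K_t$ has no essential spectrum in $(0,\infty)$. The function $\Lambda$ is continuous, non-increasing, and tends to $0$ at $+\infty$. Eigenfunctions with non-zero eigenvalue extend to entire functions.*

*Proof.* Let $P_\pm$ be the projections of $L^2(\mathbb R)$ onto positive and negative frequencies. The kernel $K$ is that of
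$$e^{iu^2}P_+e^{-iu^2}-e^{-iu^2}P_+e^{iu^2}.$$
Take a smooth function $0\le\zeta\le1$, equal to $1$ on $[0,\infty)$ and to $0$ on $(-\infty,-1]$. Put $\theta(u)=\zeta(u-t)e^{2iu^2}$ and $\Gamma_t=P_-\theta P_+$. For $f\in L^2(t,\infty)$ and $g=e^{-iu^2}f$ we have
$$\langle f,K_tf\rangle=\|P_-\theta g\|^2-\|P_-g\|^2,\qquad \|P_-\theta g\|\le\|P_-g\|+\|\Gamma_tg\|.$$
Therefore
$$\langle f,K_tf\rangle\le2\|f\|\,\|\Gamma_tg\|.\tag{2.1}$$

In Fourier variables, $\Gamma_t$ is the Hankel operator on the half-line with kernel $k(x+x')$, where
$$k(x)=\frac1{2\pi}\int\zeta(u-t)e^{i(2u^2+ux)}du.$$
This oscillatory integral is locally bounded in $x$. Two integrations by parts give $k(x)=O((x+4t-4)^{-2})$ when $x+4t-4\ge1$. So $\int_0^\infty x|k(x)|^2dx$ is finite, and it tends to $0$ as $t\to+\infty$. Hence $\Gamma_t$ is compact and $\|\Gamma_t\|\to0$. By (2.1), $K_t$ has no weakly null approximate eigenvectors for a positive number, and $\Lambda(t)\to0$.

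Monotonicity is clear. The norm of $K(\cdot,v)$ in $L^2(\mathbb R)$ is locally bounded in $v$. So $K_t$, extended by zero to $L^2(\mathbb R)$, is norm continuous in $t$. Finally, the integral (1.1) converges locally uniformly for complex $u$. ∎

We now turn to (1.3). We write
$$Z=X+iY,\qquad n=\nu+|Z|^2,\qquad h=2(t+Y)\,n.$$
The system is Hamiltonian, since $X'=\partial_Yh$ and $Y'=-\partial_Xh$. Along any solution,
$$Z'=2n-4i(t+Y)Z,\qquad n'=4Xn,\qquad h'=2n.\tag{2.2}$$
We call a solution *decaying* if $Z\to0$ at $+\infty$.

**Lemma 2.** *A decaying solution exists. Let $(T,\infty)$ be the maximal interval of any decaying solution. Then:*

1. *$|Z|\le2\nu/t$ for $t>2\sqrt\nu$.*
2. *If $T$ is finite, then $h\to-\infty$ as $t\downarrow T$.*
3. *If $T\le t$, then $\nu\le\frac13(|t|+\delta)^2+\frac{\pi^2}{4\delta^2}$ for every $\delta>0$.*

*Proof.* Put $H=h-2\nu t=2\nu Y+2(t+Y)|Z|^2$, so that $H'=2|Z|^2$. If $H\le0$ and $|Z|\le t/2$, then $t|Z|^2\le2\nu|Z|$, that is, $|Z|\le2\nu/t$. This is less than $t/2$ when $t>2\sqrt\nu$. By continuity, the solution with $Z(j)=0$ satisfies $|Z|\le2\nu/t$ on $(2\sqrt\nu,j]$. A subsequence converges as $j\to\infty$, and its limit is a decaying solution.

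For the first assertion it now suffices to show that every decaying solution has $H\le0$. Suppose that $H=2\varepsilon>0$ at some point. For large $t$ we then have
$$H'=\frac{H-2\nu Y}{t+Y}\ge\frac{H-\varepsilon}{t+1}.$$
So $H$ grows at least linearly, whereas $Z\to0$ gives $H=o(t)$.

The function $h$ is increasing. If it is bounded near $T$, then $n$ is integrable there. Since $|n'/n|\le4\sqrt n$, the function $n$ is then bounded and the solution extends beyond $T$. This proves the second assertion.

For the third one we may assume that $b^2=\nu-\frac13(|t|+\delta)^2$ is positive. On $(t,t+\delta)$ the first equation of (1.3) gives $X'\ge2X^2+2b^2$. So $\arctan(X/b)$ has derivative at least $2b$, and $2b\delta\le\pi$. ∎

We also recall a classical property of irregular singular points [15, Chapters IV and V]. Equation (1.5) and the system (3.3) below have two formal solutions at infinity, with exponential factors $e^{\pm iu^2}$. For (1.5) their leading terms are $u^{-1\pm i\nu}e^{\pm iu^2}$.

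**(R)** *For each quadrant there is, up to a factor, exactly one solution that decays along its bisector. It is called recessive in that quadrant. Its analytic continuation is asymptotic to the corresponding formal solution in every closed subsector of the open sector formed by this quadrant and its two neighbours.*

## 3. The blow-up point and the top of the spectrum

In this section we fix $\nu>0$ and a decaying solution with maximal interval $(T,\infty)$. Let $\kappa_t=K(\cdot,t)\in L^2(t,\infty)$.

**Proposition 1.** *For $t>T$ we have $\Lambda(t)<\lambda$ and*
$$2\lambda\,h(t)=\frac{2t}\pi-\big\langle\kappa_t,(\lambda-K_t)^{-1}\kappa_t\big\rangle.\tag{3.1}$$
*If $T$ is finite, then $\Lambda(T)=\lambda$.*

**Sketch of the proof.** We first integrate a linear equation in $t$, starting from $+\infty$, and obtain a matrix function of the momentum $u$. We then compute its jump across $[t,\infty)$. This jump is the one associated with the equation $K_tf=\lambda f$. Finally, Liouville's theorem excludes eigenfunctions and gives the boundary value (3.1) of the resolvent.

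### First step: integration from $t=+\infty$

By (2.2) we can choose a solution of $q'=(2it+2Z)q$ with $|q|^2=n$. It is unique up to a constant phase. With $\alpha=2Zq/\bar q$, the equations (2.2) give
$$q'=2itq+\alpha\bar q,\qquad \alpha'=4q^2.\tag{3.2}$$
We use the Pauli matrices $\sigma_1=\begin{pmatrix}0&1\\1&0\end{pmatrix}$ and $\sigma_3=\begin{pmatrix}1&0\\0&-1\end{pmatrix}$, and we set
$$\mathbf q=\binom q{\bar q},\qquad N=i\,\mathbf q\mathbf q^*\sigma_3,\qquad B=\begin{pmatrix}0&\alpha\\\bar\alpha&0\end{pmatrix}.$$
Note that $\mathbf q^*\sigma_3\mathbf q=0$, so that $N\mathbf q=0$, $\mathbf q^*\sigma_3N=0$ and $N^2=0$. From (3.2) we get $B'=2i[\sigma_3,N]$ and $N'=[2it\sigma_3+B,N]$. These are the compatibility conditions of the two equations
$$\partial_u\Psi=\mathcal A\Psi,\qquad \mathcal A=2iu\sigma_3+B+\frac N{u-t},\tag{3.3}$$
$$\partial_t\Psi=\frac N{t-u}\Psi.\tag{3.4}$$

**Lemma 3.** *There is a common solution $\Psi=M(u,t)e^{iu^2\sigma_3}$ of (3.3) and (3.4), defined for $t>T$ and holomorphic in $u\notin[t,\infty)$, with $\det M=1$ and $\sigma_1\overline{M(\bar u,t)}\sigma_1=M(u,t)$. For $t\ge t_0>T$, and when the distance $d$ from $u$ to $[t,\infty)$ is large,*
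$$M=\big(I+O(1/d)\big)(t-u)^{i\nu\sigma_3}.\tag{3.5}$$

*Proof.* Put $B_1=\frac i4\begin{pmatrix}0&-\alpha\\\bar\alpha&0\end{pmatrix}$. Then $N=i(\nu+|Z|^2)\sigma_3+B_1'$. In the equation $\partial_tM=(t-u)^{-1}NM$ we substitute
$$M=\Big(I+\frac{B_1}{t-u}\Big)(t-u)^{i\nu\sigma_3}M_1.$$
The factors $(t-u)^{\pm i\nu}$ are bounded. For large $d$ we therefore obtain $\partial_tM_1=\mathcal EM_1$, with
$$\mathcal E=O\Big(\frac{|Z|^2}{|t-u|}+\frac1{|t-u|^2}\Big).$$
By Lemma 2, the integral of $|\mathcal E|$ over $[t,\infty)$ is $O(1/d)$. So there is a unique solution with $M_1\to I$ as $t\to+\infty$, and it satisfies (3.5). The linear equation in $t$ extends it to all $t>T$ such that $u\notin[t,\infty)$. The determinant and the symmetry follow from $\operatorname{tr}N=0$, from $\sigma_1\bar N\sigma_1=N$, and from uniqueness.

By compatibility, $\partial_u\Psi-\mathcal A\Psi$ also solves (3.4). Hence $\Psi^{-1}(\partial_u\Psi-\mathcal A\Psi)$ does not depend on $t$. Fix $u$ and let $t\to+\infty$. Then $\mathcal A\to2iu\sigma_3$ and $[M,\sigma_3]\to0$, while $\partial_uM\to0$ by (3.5) and Cauchy's estimate. So this matrix vanishes. ∎

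### Second step: the jump of $M$

We now fix $t>T$ and write $\mathbf 1=(1,1)^{\mathsf T}$ and $\mathbf e(u)=e^{iu^2\sigma_3}\mathbf 1$.

**Lemma 4.** *The matrices $M$ and $M^{-1}$ are bounded for large $u$, up to the cut. For a suitable phase of $q$,*
$$M_+=M_-\big(I+\lambda^{-1}\mathbf e\,\mathbf e^*\sigma_3\big)\quad\text{on }(t,\infty).\tag{3.6}$$
*Moreover*
$$\Psi=\widehat\Psi(u)\big(I+N\ln(t-u)\big)C,\qquad C^{-1}\mathbf q=\omega\mathbf 1,\qquad \mathbf q^*\sigma_3C=\omega\mathbf 1^*\sigma_3,\tag{3.7}$$
*where $\widehat\Psi$ is entire, $\widehat\Psi(t)=I$, the matrix $C$ does not depend on $u$, and $\omega=(2\pi\lambda)^{-1/2}$.*

*Proof.* The only finite singular point of (3.3) is a simple pole with nilpotent residue. The method of Frobenius gives the first formula of (3.7).

The matrix $C$ has determinant one and satisfies $\sigma_1\bar C\sigma_1=C$. So $C^*\sigma_3C=\sigma_3$, and $C^{-1}\mathbf q=(\omega,\bar\omega)^{\mathsf T}$ for some $\omega\ne0$. Replacing $q$ by $e^{i\beta}q$ conjugates all our matrices by $e^{i\beta\sigma_3}$ and multiplies $\omega$ by $e^{i\beta}$. We may thus assume that $\omega>0$. This gives (3.7), except for the value of $\omega$. It also gives
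$$\Psi_+=\Psi_-J,\qquad J=C^{-1}(I-2\pi iN)C=I+2\pi\omega^2\,\mathbf 1\mathbf 1^*\sigma_3.$$

Let $\Psi_1^+$ be the first column of $\Psi$, continued from the upper half-plane. Let $\Psi_2^-$ be the second column, continued from the lower half-plane. By (3.5) they are recessive in the first and fourth quadrants respectively. By (R), both keep their asymptotic form in $|\arg u|\le\pi/4$. Letting $u\to+\infty$, we find
$$1+2\pi\omega^2=J_{11}=\det(\Psi_1^+,\Psi_2^-)=(t-u)_+^{i\nu}\,(t-u)_-^{-i\nu}=e^{2\pi\nu}.$$
So $2\pi\omega^2=1/\lambda$, which proves (3.6).

Above the cut, the second column of $\Psi$ equals $(\Psi_2^-+J_{12}\Psi_1^+)/J_{11}$. Since $|e^{2iu^2}|\le1$ for $0\le\arg u\le\pi/4$, the matrix $M$ is bounded at infinity in this sector. Symmetry and (3.5) cover the other directions, and $\det M=1$ gives the bound for $M^{-1}$. ∎

### Third step: proof of Proposition 1

For any real $t$ and any $f\in L^2(t,\infty)$, consider the row vector
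$$A_f(u)=\frac1{2\pi i}\int_t^\infty\frac{f(v)\,\mathbf e(v)^*\sigma_3}{v-u}\,dv.$$
We have $\mathbf e(v)^*\sigma_3\mathbf e(u)=2i\sin(u^2-v^2)$. Together with the Plemelj formula and the Cauchy–Schwarz inequality, this gives
$$A_f\,\mathbf e=K_tf,\qquad (A_f)_+-(A_f)_-=f\,\mathbf e^*\sigma_3,\qquad A_f(u)=O(|\operatorname{Im}u|^{-1/2}).\tag{3.8}$$
If $f$ is entire, then $A_f$ has continuous boundary values on $(t,\infty)$ and at most a logarithmic singularity at $t$.

**Lemma 5.** *Let $K_tf=\lambda f$, with $t$ arbitrary. Let $s\ge t$ and $s>T$. Then $G=A_f\,M(\cdot,s)^{-1}$ is holomorphic outside $[t,s]$ and vanishes at infinity.*

*Proof.* By (3.8), $A_f$ has the multiplicative jump (3.6). So $G$ has no jump on $(s,\infty)$. By (3.8) and Lemma 4, the mean of $|G|$ on the circle $|u|=R$ is $O(R^{-1/2})$. Its Laurent series at infinity therefore contains only negative powers. ∎

Let $t>T$ and take $s=t$. The singularity of $G$ at $t$ is $O(\ln^2|u-t|)$, hence removable. So $G=0$ and $f=0$. Thus $\lambda$ is not an eigenvalue of $K_t$ for any $t>T$. By Lemma 1 and the intermediate value theorem, $\Lambda(t)<\lambda$ for all $t>T$.

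Next we solve the resolvent equation with right-hand side $\kappa_t$. By (3.7), the function $\Phi=\omega M\mathbf e=\widehat\Psi\mathbf q$ is an entire solution of (3.3), with $\Phi(t)=\mathbf q$. Put
$$\rho(u)=\frac{\lambda\,\mathbf q^*\sigma_3\Phi(u)}{i(t-u)},\qquad A(u)=\frac{\omega^{-1}\mathbf q^*\sigma_3M(u)-\mathbf e(t)^*\sigma_3}{2\pi i(t-u)}.$$
The function $\rho$ is entire, and it is $O(1/u)$ on $(t,\infty)$. The row $A$ is $O(1/u)$ at infinity. By (3.7) it has at most a logarithmic singularity at $t$, and by (3.6) its additive jump is $\lambda^{-1}\rho\,\mathbf e^*\sigma_3$. Arguing as in Lemma 5, we get $A=\lambda^{-1}A_\rho$. Multiplication by $\mathbf e(u)$ gives
$$\rho(u)-K(u,t)=\lambda^{-1}K_t\rho(u).$$
Hence $\rho=\lambda(\lambda-K_t)^{-1}\kappa_t$. At $u=t$, the same identity reads
$$\rho(t)=-\frac{2t}\pi+\big\langle\kappa_t,(\lambda-K_t)^{-1}\kappa_t\big\rangle.$$
On the other hand, (3.3) and $\mathbf q^*\sigma_3N=0$ give
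$$\rho(t)=i\lambda\,\mathbf q^*\sigma_3\Phi'(t)=i\lambda\,\mathbf q^*\sigma_3(2it\sigma_3+B)\mathbf q=-4\lambda(t+Y)|q|^2=-2\lambda h(t).$$
This proves (3.1).

Finally, suppose that $T$ is finite. By continuity, $\Lambda(T)\le\lambda$. If this inequality were strict, the resolvents in (3.1) would be uniformly bounded for $t>T$. Then $h$ would be bounded near $T$, contrary to Lemma 2. ∎

**Corollary 1.** *The decaying solution is unique, and $\Lambda(t)>0$ for every real $t$.*

*Proof.* Formula (3.1) determines $h$ for large $t$. By (2.2), $X=h''/(4h')$ and $Y=h/h'-t$, which gives uniqueness. Given $t$, the third assertion of Lemma 2 shows that $T(\nu)>t$ for large $\nu$. For such $\nu$ we have $\Lambda(t)\ge\Lambda(T(\nu))=\lambda>0$. ∎

## 4. The differential equation of the eigenfunctions

### 4.1. Proof of Theorem 2

Let $f\ne0$ be a real eigenfunction of $K_t$ with eigenvalue $\lambda>0$. Choose $s>\max(t,T(\nu))$ and let $G$ be as in Lemma 5. Since $f$ is real, $\overline{G(\bar u)}\sigma_1=G(u)$. Hence
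$$G(u)=(a,\bar a)\,u^{-k}+O(u^{-k-1})$$
for some $a\ne0$ and some integer $k\ge1$. Define
$$(y,\tilde y)=A_f\,e^{iu^2\sigma_3}=G\,\Psi(\cdot,s).$$
By (3.8), $y+\tilde y=\lambda f$, and the function $y+\frac1{2\pi i}f\ln(t-u)$ is entire. Consider
$$W_1=y\tilde y'-y'\tilde y=\lambda(yf'-y'f),\qquad W_2=y'\tilde y''-y''\tilde y'=\lambda(y'f''-y''f').$$
The logarithms cancel in both expressions. So $W_1$ and $W_2$ are holomorphic in $\mathbb C\setminus\{t\}$, with poles at $t$ of order at most one and two respectively. The residue of $W_1$ is $\lambda f(t)^2/(2\pi i)$.

By (3.3), every derivative of $(y,\tilde y)$ is the product of a row that is meromorphic at infinity with $\Psi$. Since $\det\Psi=1$, both $W_1$ and $W_2$ are rational. In particular, $W_1$ is the determinant with rows $G$ and $G'+G\mathcal A$, so
$$W_1=-4i|a|^2u^{1-2k}\big(1+O(1/u)\big).$$
As $W_1$ has at most one simple pole, this forces
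$$k=1,\qquad W_1=\frac{-4i|a|^2}{u-t},\qquad \lambda f(t)^2=8\pi|a|^2.$$
Thus no non-zero real eigenfunction vanishes at $t$. The kernel being real, the eigenvalue is simple. It is isolated by Lemma 1.

The functions $y$ and $\tilde y$, and therefore $f$, solve $W_1g''-W_1'g'+W_2g=0$. This equation has the form
$$\big((u-t)g'\big)'+p\,g=0,$$
where $p$ is a polynomial. By (3.5), in closed sectors that avoid the positive axis,
$$y=\big(a+O(1/u)\big)\,u^{-1}(s-u)^{i\nu}e^{iu^2}.\tag{4.1}$$
By Cauchy's estimates, $y'/y=2iu+(i\nu-1)/u+O(u^{-2})$, and this expansion may be differentiated. Substitution gives $p(u)/(u-t)=4u^2+4\nu+O(1/u)$. We obtain (1.5), with $E=f'(t)/f(t)$, which is real. By (4.1), $y$ tends to $0$ at both ends of $e^{i\pi/4}\mathbb R$. Formula (1.6) holds for every non-zero real solution of (1.5), by (R).

Conversely, let $y$ be a solution as in the statement, and let $f$ be the entire solution of (1.5) with $f(t)=1$. The function $f$ is real. The solution $y$ is recessive in the first and third quadrants. By (R), applied to both quadrants, it has the form (4.1) for some $a\neq0$, with $s=t$, in closed sectors that avoid the positive axis.

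The function $y$ is not a multiple of $f$. Otherwise $f$ would be recessive in the first quadrant and, being real, in the fourth, which (R) forbids. We may therefore normalize $y$ so that $y+\frac1{2\pi i}f\ln(t-u)$ is entire.

Put $\tilde y(u)=\overline{y(\bar u)}$. Then $y+\tilde y$ is an entire solution, so it equals $\mu f$ for a constant $\mu$. Also $y_+-y_-=f$ and $\tilde y_+-\tilde y_-=-f$. Consequently
$$(1+\mu)f=y_++\tilde y_-,\qquad (1+\mu)y_-=\mu y_+-\tilde y_-.\tag{4.2}$$
The continuations of $y_+$ and $\tilde y_-$ are recessive in the first and fourth quadrants respectively. They are thus independent, and $\mu\ne-1$. On the ray $\arg u=-\pi/4$, the function $\tilde y_-$ is negligible, and $y_+/y_-\to e^{2\pi\nu}$ because of the change of branch in (4.1). So (4.2) gives $1+\mu=\mu e^{2\pi\nu}$, that is, $\mu=\lambda$.

By (4.2) and (R), $f$ is $O(1/u)$ on the positive axis, and the row $(ye^{-iu^2},\tilde ye^{iu^2})$ is $O(1/u)$ up to the cut. Its jump is $f\,\mathbf e^*\sigma_3$, so it equals $A_f$. By (3.8), $K_tf=y+\tilde y=\lambda f$. ∎

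### 4.2. Proof of Theorem 1

By Corollary 1 and Theorem 2, $\Lambda(t)$ is an isolated simple eigenvalue. Let $f_t$ be the entire eigenfunction with norm one in $L^2(t,\infty)$ and with $f_t(t)>0$. It depends continuously on $t$ in $L^2$, and hence locally uniformly by (1.1). For $s<t$, the symmetry of the kernel gives
$$\Lambda(s)\int_t^\infty f_sf_t\,du=\Lambda(t)\int_s^\infty f_sf_t\,du.$$
Letting $t-s\to0$, we obtain (1.2). Since $f_t(t)\ne0$, the function $\Lambda$ is strictly decreasing.

Given $t$, define $\nu$ by (1.4), so that $\lambda=\Lambda(t)$. Proposition 1 shows that $T(\nu)\ge t$, and then that $\Lambda(T(\nu))=\Lambda(t)$. Hence $T(\nu)=t$. Conversely, $T(\nu)=t$ implies (1.4) by Proposition 1, so $\nu$ is unique. Existence and uniqueness of the decaying solution were proved in Lemma 2 and Corollary 1. ∎

**Remark 1.** Elimination of $X$ shows that $\eta=t+Y$ satisfies
$$\eta''=\frac{\eta'^2-1}{2\eta}-8\eta\big[(\eta-t)(3\eta-t)+\nu\big].$$
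With $z=(1+i)t$ and $w=-2(1+i)\eta$, this becomes the fourth Painlevé equation
$$w_{zz}=\frac{w_z^2}{2w}+\frac32w^3+4zw^2+2(z^2+2i\nu)w-\frac2w.$$

## 5. Sharp decay estimates of $\Lambda(t)$

We now prove Theorem 3. The upper bound is the third assertion of Lemma 2 with $\delta=t^{-1/3}$, since $\frac23+\frac13+\frac{\pi^2}4<4$.

For the lower bound, let $t_1\ge1$ and $0<3\nu\le t_1^2-t_1^{2/3}$. It suffices to prove that $T(\nu)<t_1$. For $t\ge t_1$, put
$$d=\sqrt{t^2-3\nu},\qquad Y_*=\frac{d-t}3,\qquad V=Y-Y_*,\qquad \varphi=\frac{t-d}{3d}.$$
Then $d\ge t^{1/3}$, and $(0,Y_*)$ is the local minimum of the Hamiltonian. The excess of $h$ over its value at this point is
$$D=2(t+Y)X^2+2V^2(d+V).$$
From (1.3) and (2.2) we get
$$D'=2X^2+2V^2-4\varphi\,d\,V,\qquad X'=2X^2+6V^2+4d\,V.$$
We also have $\varphi'=-\nu/d^3$ and $1+\varphi\ge t/(3d)$. It follows that
$$(D+\varphi X)'=2(1+\varphi)X^2+(2+6\varphi)V^2+\varphi'X\ge-\frac{\varphi'^2}{8(1+\varphi)}\ge-\frac{3\nu^2}{8td^5}.$$
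By Lemma 2, $D+\varphi X\to0$ at infinity. We integrate from $t$ to $+\infty$, using $d'=t/d$ and $\nu\le t^2/3$, and find
$$D+\varphi X\le\frac{\nu^2}{8t^2d^3}\le\frac t{72}.\tag{5.1}$$

For large $t$ we have $V>-2d/3$. As long as $V\ge-2d/3$, we have $t+Y\ge t/3$. Since $\varphi\le t/(3d)$ and $d\ge1$, this gives
$$2(t+Y)X^2+\varphi X\ge\frac t3X^2-\frac{3\varphi^2}{4t}\ge\frac t3X^2-\frac t{12}.$$
Combining this with (5.1), we obtain
$$\frac t3X^2+2V^2(d+V)\le\frac{7t}{72}<\frac{8d^3}{27}.$$
The right-hand side is the value of $2V^2(d+V)$ at $V=-2d/3$. So $V$ never reaches $-2d/3$ while $t\ge t_1$. The same inequality then bounds $X$ and $V$ on bounded intervals. The solution therefore extends beyond $t_1$, and $T(\nu)<t_1$. The estimate of $\ln\Lambda(t)$ follows from (1.4). ∎

## 6. Numerical results

The following computation is an uncertified illustration, and no proof above depends on it.

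**Example 1.** The value $c_{BM}\approx0.03845$ found in [5, 6, 11] corresponds to $\nu\approx0.5246$. For this $\nu$ we started at $t=2$ from the formal expansion
$$Y=-\frac\nu{2t}-\frac{3\nu^2}{8t^3}+\Big(\frac{3\nu}{32}-\frac{9\nu^3}{16}\Big)\frac1{t^5}+\cdots,\qquad X=-\frac{Y'}{4(t+Y)},$$
keeping four terms. We integrated (1.3) backwards by the classical Runge–Kutta method, with step $0.2$ down to $t=0.6$ and step $0.1$ afterwards. Below $t=0.5$ we replaced $X$ by $W=-1/(2X)$, which satisfies
$$W'=1+2W^2(2\nu+6Y^2+4tY).$$

| $t$ | 2.0 | 1.6 | 1.2 | 0.8 | 0.6 | 0.4 | 0.2 |
|---|---|---|---|---|---|---|---|
| $-X$ | 0.0115 | 0.0251 | 0.0709 | 0.253 | 0.508 | 1.033 | 2.41 |
| $-Y$ | 0.144 | 0.188 | 0.267 | 0.405 | 0.475 | 0.477 | 0.325 |

At $t=0.2$ we find $W\approx0.207$. Extrapolation with the equation for $W$ places its zero, which is the blow-up point, at $t\approx0.000$. This agrees with Theorem 1.
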